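\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Endpoint Hardy space estimates for multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

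\begin{abstract}
We extend the Lorentz-Sobolev version of the H\"ormander multiplier theorem, due to Grafakos and Slav\'ikov\'a and to Grafakos and Park, to the critical smoothness $s=n/p-n/2$, $0<p<2$, where we obtain the optimal estimate $H^p\to H^{p,2}$. In particular, the classical Sobolev condition gives weak type $(p,p)$ on the critical line when $1<p<2$. We also prove $H^p$-boundedness on this line under a Besov condition with $\ell^p$ summation, in place of the $\ell^1$ summation in a theorem of Seeger. Together with counterexamples, one of which disproves the case $p=1$ of the theorem of Grafakos and Park, this determines for every $0<p<\infty$ the Besov and Lorentz-Sobolev spaces for which H\"ormander's theorem holds on $H^p$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\mathscr S(\rn)$ for the Schwartz class, $\wh f(\xi):=\int_{\rn}f(x)e^{-2\pi i\langle x,\xi\rangle}dx$ for the Fourier transform, and $f^\vee$ for its inverse. The subspace $\mathscr S_0(\rn)$ consists of those $f$ for which $\wh f$ has compact support in $\rn\setminus\{0\}$. A bounded function $\sigma$ gives rise to the operator $T_\sigma f:=(\sigma\wh f\,)^\vee$. Fix $\Psi\in\mathscr S(\rn)$ with $\wh\Psi$ supported in $\{1/2<|\xi|<2\}$ and $\sum_{j\in\zz}\wh\Psi(2^{-j}\xi)=1$ for $\xi\ne0$. For a function space $X$ we set
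\[
\sigma_j:=\sigma(2^j\cdot)\wh\Psi,\qquad [\sigma]_X:=\sup_{j\in\zz}\|\sigma_j\|_X .
\]
A multiplier theorem of H\"ormander type on the Hardy space $H^p(\rn)$ is an estimate
\begin{equation}\label{strong}
\|T_\sigma f\|_{H^p}\le C\,[\sigma]_X\|f\|_{H^p},\qquad \sigma\in L^\infty(\rn),\ f\in\mathscr S_0(\rn).
\end{equation}
H\"ormander \cite{Ho} proved it for $1<p<\infty$ with the Sobolev space $X=L^2_s$, $s>n/2$. Calder\'on and Torchinsky \cite{Ca_To} treated $0<p\le1$, as well as $L^r$-based spaces of smoothness $s>|n/p-n/2|$; see also \cite{GHHN}. Baernstein and Sawyer \cite{Ba_Sa} found endpoint versions for $p\le1$.

Let us define the spaces that occur below. The Lorentz space is denoted by $L^{r,q}$, and $\|g\|_{L^{r,q}_s}:=\|(I-\Delta)^{s/2}g\|_{L^{r,q}}$. Given $\Phi\in\mathscr S(\rn)$ with integral one, the Hardy-Lorentz quasi-norm is
\[
\|f\|_{H^{p,t}}:=\Big\|\sup_{k\in\zz}\big|2^{kn}\Phi(2^k\cdot)*f\big|\Big\|_{L^{p,t}} .
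\]
Thus $H^{p,p}=H^p$, and $H^{p,t}=L^{p,t}$ for $p>1$. Let $\varphi_0$ be a smooth radial function, equal to one for $|x|\le1/2$ and supported in $|x|\le1$. Put $\varphi_l:=\varphi_0(2^{-l}\cdot)-\varphi_0(2^{1-l}\cdot)$ for $l\ge1$, and $\Delta_lg:=\wh{\varphi_lg^\vee}$. The Besov space built on a normed space $Y$ is given by
\[
\|g\|_{B^{s,q}(Y)}:=\big\|\{2^{ls}\|\Delta_lg\|_Y\}_{l\ge0}\big\|_{\ell^q}.
\]
We use $Y=L^r$, in which case we write $B^{s,q}_r$, and $Y=\MM_u$, the space of Fourier multipliers of $L^u$. Two indices are fixed throughout:
\[
\frac1\rho:=\Big|\frac1p-\frac12\Big|,\qquad \tau^{(s,p)}:=\frac{n}{s-(n/\min(1,p)-n)} .
\]
The following theorem is due to Grafakos and Slav\'ikov\'a \cite{Gr_Sl} for $p>1$ and to Grafakos and Park \cite{Gr_Pa} for $p<1$.

\begin{knowntheorem}\label{thmA}
Let $0<p<\infty$, $p\ne1$, and $n/\rho<s<n/\min(1,p)$. Then \eqref{strong} holds with $X=L_s^{\tau^{(s,p)},\min(1,p)}$.
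\end{knowntheorem}

The statement in \cite{Gr_Pa} includes $p=1$, but that case is false; see Remark \ref{remone}. On the critical line $s=n/\rho$, Slav\'ikov\'a \cite{Sl} showed that \eqref{strong} fails for Sobolev and Lorentz-Sobolev spaces. The positive results on this line for $1<p<2$ are those of Seeger \cite{Se1,Se2,Se3}; see also \cite{GHHN,BRS}. They require summability of the Besov pieces.

\begin{knowntheorem}\label{thmB}
Let $1<p<2$.
\begin{enumerate}
\item If $[\sigma]_{B^{n/\rho,1}_\rho}<\infty$, then $T_\sigma$ maps $L^p$ to $L^{p,2}$. The analogue for $p=1$ is an estimate $H^1\to L^{1,2}$.
\item If $p<u\le2$, then \eqref{strong} holds with $X=B^{n/p-n/u,1}(\MM_u)$. In particular it holds with $X=B^{n/\rho,1}_r$ for $r>\rho$.
\end{enumerate}
\end{knowntheorem}

The purpose of this paper is to settle the endpoint cases left by these theorems. Our first main result carries the hypothesis of Theorem \ref{thmA} to the critical line.

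\begin{theorem}\label{mainlorentz}
Let $0<p<2$ and $n/\rho\le s<n/\min(1,p)$. Then
\begin{equation}\label{lorentzest}
\|T_\sigma f\|_{H^{p,2}}\le C\,[\sigma]_{L_s^{\tau^{(s,p)},\min(1,p)}}\|f\|_{H^p},\qquad f\in\mathscr S_0(\rn).
\end{equation}
If $s=n/\rho$ or $p=1$, then $H^{p,2}$ cannot be replaced by $H^{p,t}$ for any $t<2$.
\end{theorem}

The main case is $1\le p<2$ and $s=n/\rho$, where the hypothesis is $[\sigma]_{L^{n/s,1}_s}<\infty$. It implies Theorem \ref{thmA} for $p>1$: apply \eqref{lorentzest} with an exponent slightly below $\min(p,p')$, interpolate with the $L^2$ bound, and use duality. It also answers a question of Grafakos, He, Honz\'ik, and Nguyen \cite[Section 4]{GHHN}, who asked whether the Sobolev condition $[\sigma]_{L^r_s}<\infty$, $r>n/s$, yields weak type $(p,p)$ on the critical line. By \eqref{local} below, it does when $1<p<2$. We show in Section \ref{examples} that the weak type estimate fails when $p>2$.

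\begin{remark}\label{remone}
Let $\theta\ge0$ be a nonzero Schwartz function with $\wh\theta$ supported near the origin, and let $e_1:=(1,0,\dots,0)$. The multiplier
\[
\sigma(\xi)=\sum_{k\in4\mathbb N}\wh\theta\big(2^k(\xi-2^ke_1)\big)
\]
satisfies $[\sigma]_{L^{n/s,1}_s}<\infty$ for all $0<s<n$, yet $T_\sigma$ is unbounded on $H^1$ (see the proof of Proposition \ref{necessary}(4)). Lacunary sums of this kind are familiar from \cite{Ta_Wr}. The proof in \cite{Gr_Pa} relies on Lemma 2.4 there, which asserts that $\|(\sum|f_k|^2)^{1/2}\|_{L^{r,q}}\lesssim(\sum\|f_k\|_{L^{r,q}}^2)^{1/2}$ for $r>2$ and all $q$. The functions $f_k=2^{-kn/r}\chi_{\{2^k\le|x|<2^{k+1}\}}$ show that this fails for $q<2$. The statement of \cite{Gr_Pa} for $p<1$ is unaffected, since it also follows from \cite{Ba_Sa}, as is pointed out there.
\end{remark}

Our second main result is a strong type estimate on the critical line.

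\begin{theorem}\label{mainbesov}
Let $1\le u\le2$ and $0<p<u$. Then \eqref{strong} holds with $X=B^{n/p-n/u,\,p}(\MM_u)$. In particular it holds with $X=B_r^{n/\rho,\,p}$ whenever $2\le r\le\infty$ and $r>\rho$. The summation index $p$ cannot be increased in either space.
\end{theorem}

The new range is $1<p<2$, where $\ell^p$ takes the place of $\ell^1$ in Theorem \ref{thmB}(2); for $p\le1$ see \cite{Ba_Sa,Se3}. The closest predecessors of Theorems \ref{mainlorentz} and \ref{mainbesov} concern radial multipliers. For these, Lee, Rogers, and Seeger \cite{LRS} used the Stein-Tomas theorem to obtain endpoint bounds under $L^2$-based Sobolev and Besov conditions.

We now describe exactly when \eqref{strong} holds. Let
\[
s^{(r,p)}:=\max\Big\{\frac n\rho,\ \frac nr+\frac{n}{\min(1,p)}-n\Big\}.
\]

\begin{theorem}\label{classification}
Let $0<p<\infty$, $s>0$, and $0<q\le\infty$.
\begin{enumerate}
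\item Let $1\le r\le\infty$. Then \eqref{strong} holds with $X=B^{s,q}_r$ if and only if either $s>s^{(r,p)}$, or $s=s^{(r,p)}$ and one of the following is true:
\begin{enumerate}
\item $p<1$ and $q\le p$;
\item $p\ge1$, $r>\rho$, and $q\le\min(p,p')$;
\item $p>1$, $r<\rho$, and $q\le1$.
\end{enumerate}
\item Let $1<r<\infty$. Then \eqref{strong} holds with $X=L^{r,q}_s$ if and only if either $s>s^{(r,p)}$, or
\[
s=s^{(r,p)}>n/\rho,\qquad p\ne1,\qquad q\le\min(1,p).
\]
\end{enumerate}
\end{theorem}

No value of $q$ is allowed when $s=n/r$ and either $p=1$, $r\le2$, or $p>1$, $r=\rho$. In these cases a weight restores boundedness, and we identify the weights that do so. We call a positive sequence $\omega$ \emph{admissible} if $\omega(l)\le\omega(l+1)\le C\omega(l)$ for all $l\ge0$, and we set
\[
\|g\|_{B^{s,q}_r(\omega)}:=\big\|\{\omega(l)2^{ls}\|\Delta_lg\|_{L^r}\}_{l\ge0}\big\|_{\ell^q}.
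\]
As usual $q':=\infty$ for $q\le1$.

\begin{theorem}\label{mainweight}
Suppose that either $p=1$ and $1\le r\le2$, or $1<p<\infty$, $p\ne2$, and $r=\rho$. Let $0<q\le\infty$ and let $\omega$ be admissible. Then \eqref{strong} holds with $X=B_r^{n/r,q}(\omega)$ if and only if $1/\omega\in\ell^\rho\cap\ell^{q'}$.
\end{theorem}

For $p=q=1$ the sufficiency of $1/\omega\in\ell^2$ is due to Baernstein and Sawyer \cite{Ba_Sa}; see also \cite{Park}. Its necessity for $r=2$ is listed as open in \cite[Remark 1]{Gr_Pa}.

Section \ref{prelim} collects standard facts and introduces the main device, a grouping of dyadic cubes into chains of comparable mass. The estimates of Theorems \ref{mainlorentz} and \ref{mainbesov} are proved in Sections \ref{prooflorentz} and \ref{proofbesov}. Section \ref{examples} contains the counterexamples, including those for the sharpness assertions in these two theorems. Theorems \ref{classification} and \ref{mainweight} are proved in the last two sections.

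\section{Preliminaries}\label{prelim}

We abbreviate $\|\cdot\|_{L^p}$ and $\|\cdot\|_{L^{p,q}}$ by $\|\cdot\|_p$ and $\|\cdot\|_{p,q}$. Let $\DD_l$ be the family of dyadic cubes of side length $2^l$, and put $L(Q):=l$ for $Q\in\DD_l$. The parent of $Q$ is $Q^+$, its concentric dilates are $cQ$, and $\av{F}_Q$ is the average of $F$ over $Q$. We denote by $M$ the uncentered maximal operator over cubes, and we set
\[
\mm_jF:=\sum_{I\in\DD_{-j}}\big(\sup_I|F|\big)\chi_I .
\]

Let $\wh\Theta(\xi):=\sum_{|i|\le1}\wh\Psi(2^{-i}\xi)$. For $f\in\mathscr S_0(\rn)$ define
\[
\LL_jf:=\big(\wh\Psi(2^{-j}\cdot)\wh f\,\big)^\vee,\qquad f_j:=\big(\wh\Theta(2^{-j}\cdot)\wh f\,\big)^\vee,\qquad \GG f:=\Big(\sum_j(\mm_jf_j)^2\Big)^{1/2}.
\]
If $f\ne0$, then $\GG f$ is bounded below by a positive constant on each bounded set, because some $f_j$ is a nonzero real analytic function. Let $T_{j,l}$ be the operator with multiplier $(\Delta_l\sigma_j)(2^{-j}\cdot)$. Its kernel is supported in $|x|\le2^{l-j}$, and
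\begin{equation}\label{decomp}
\LL_jT_\sigma f=\sum_{l\ge0}T_{j,l}f_j\qquad\text{in }L^2 .
\end{equation}

The next lemma is Littlewood-Paley theory together with Peetre's maximal inequality \cite{Pe,Tr}. The Lorentz versions follow by real interpolation \cite{FRS,Se_Tr}.

\begin{lemma}\label{LP}
Let $0<p<\infty$, $1<r<\infty$, and $0<t,q\le\infty$.
\begin{enumerate}
\item If $F\in L^2$ and $\wh F$ has compact support in $\rn\setminus\{0\}$, then
$\|F\|_{H^{p,t}}\approx\|(\sum_j|\LL_jF|^2)^{1/2}\|_{p,t}$.
\item $\|\GG f\|_p\lesssim\|f\|_{H^p}$ for $f\in\mathscr S_0(\rn)$.
\item $\|(\sum_{l\ge0}2^{2ls}(\mm_l\Delta_lg)^2)^{1/2}\|_{r,q}\lesssim\|g\|_{L^{r,q}_s}$.
\end{enumerate}
\end{lemma}

We need some known embeddings. If $1\le r_0<r<r_1\le\infty$ and $s_i:=s+n/r_i-n/r$, then
\begin{equation}\label{sandwich}
B^{s_0,q}_{r_0}\hookrightarrow L^{r,q}_s\hookrightarrow B^{s_1,q}_{r_1},\qquad 0<q\le\infty .
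\end{equation}
This follows by real interpolation from $B^{s_0,1}_{r_0}\hookrightarrow L^r_s\hookrightarrow B^{s_1,\infty}_{r_1}$, varying $r$ with $s,r_0,r_1$ fixed; see also \cite{Se_Tr}. Using it twice gives $L^{r,q}_s\hookrightarrow L^{r_1,q}_{s_1}$ for $r_1<\infty$. Next, by the Kato-Ponce inequality \cite{Ka_Po}, multiplication by a test function maps $L^{r_1}_s$ to $L^{r_0}_s$ for $1<r_0\le r_1<\infty$. Since $L^{r_0}\cap L^{r_1}\subset L^{r,q}$ for $r_0<r<r_1$, we get
\begin{equation}\label{local}
[\sigma]_{L^{r,q}_s}\lesssim[\sigma]_{L^{r_1}_s},\qquad 1<r<r_1<\infty .
\end{equation}
Finally, let $1\le u\le2$ and $1/r=1/u-1/2$. The H\"older and Hausdorff-Young inequalities give
\begin{equation}\label{HY}
\|T_gF\|_2\le\|g\|_r\|F\|_u .
\end{equation}
The operator $T_{\Delta_lg}$ maps functions supported in $Q\in\DD_l$ to functions supported in $3Q$. Hence \eqref{HY} and H\"older's inequality on $3Q$ yield $\|\Delta_lg\|_{\MM_u}\lesssim2^{ln/r}\|\Delta_lg\|_r$, and so
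\begin{equation}\label{BtoM}
B_r^{n/p-n/2,\,q}\hookrightarrow B^{n/p-n/u,\,q}(\MM_u).
\end{equation}

We turn to the chains. Let $\mu\ge0$ be an integrable function and write $\mu(E):=\int_E\mu$. A dyadic cube $Q$ is of \emph{class} $m\in\zz$ if $(4/3)^{m-1}<\mu(Q)\le(4/3)^m$. A cube of class $m$ cannot contain two disjoint cubes of class $m$. Therefore ``having the same class and intersecting'' is an equivalence relation on the cubes of positive mass. We call its equivalence classes \emph{chains}.

A chain $\CC$ consists of nested cubes of consecutive generations. If $m$ is their class, we put $\mu_\CC:=(4/3)^m$ and $R_\CC:=\bigcup_{Q\in\CC}Q$, so that $\mu(R_\CC)\le\mu_\CC$ and $\mu(Q)\approx\mu_\CC$ for $Q\in\CC$. Distinct chains of the same class have disjoint unions. Consequently, for every point $y$ and all $a,\epsilon>0$,
\begin{equation}\label{geom}
\sum_{\CC:\,y\in R_\CC}\min\Big(\frac{\mu_\CC}{a},\frac{a}{\mu_\CC}\Big)^{\epsilon}\lesssim_\epsilon1 .
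\end{equation}
The largest cube of a chain, if there is one, is its \emph{head}. The other cubes are called \emph{heavy}; they satisfy $\mu(Q)>\frac34\mu(Q^+)$. For $0<\rho<\infty$ define
\begin{equation}\label{defU}
U_\mu^2:=(M\mu)^{2/\rho}+\sum_{Q\text{ heavy}}\av{\mu}_Q^{2/\rho}\chi_{5Q}.
\end{equation}

\begin{lemma}\label{weight}
We have $\|U_\mu\|_{\rho,\infty}\lesssim\|\mu\|_1^{1/\rho}$.
\end{lemma}

\begin{proof}
The first term in \eqref{defU} is handled by the maximal theorem. For the second, let $\mathcal H_k$ be the family of heavy cubes with $2^k<\av\mu_Q\le2^{k+1}$. We count these cubes by a concavity argument, as in the upcrossing inequality for martingales. Put $F(a):=a/(a+2^k)$ and
\[
\delta(P):=|P|F(\av\mu_P)-\sum_{Q:\,Q^+=P}|Q|F(\av\mu_Q)\ge0 .
\]
By telescoping, $\sum_{P\subset R}\delta(P)\le|R|F(\av\mu_R)\le\min(|R|,2^{-k}\mu(R))$ for each dyadic cube $R$. If $Q\in\mathcal H_k$, then $\av\mu_{Q^+}\le\frac23\av\mu_Q$. Since $-F''\gtrsim2^{-2k}$ on $[0,2^{k+1}]$, Taylor's formula at $\av\mu_{Q^+}$ gives $\delta(Q^+)\gtrsim|Q|$. It follows that
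\[
\sum_{Q\in\mathcal H_k,\,Q\subset R}|Q|\lesssim|R|,\qquad\sum_{Q\in\mathcal H_k}|Q|\lesssim2^{-k}\|\mu\|_1 .
\]
Fix $v>\max(1,\rho/2)$ and let $N_k:=\sum_{Q\in\mathcal H_k}\chi_{5Q}$. For $g\ge0$, H\"older's inequality and the Carleson embedding theorem show that
\[
\int N_k\,g\lesssim\sum_{Q\in\mathcal H_k}|Q|\av{Mg}_Q\lesssim\big(2^{-k}\|\mu\|_1\big)^{1/v}\|g\|_{v'} .
\]
Thus $\|\sum_{k\le k_0}2^{2k/\rho}N_k\|_v\lesssim2^{2k_0/\rho}(2^{-k_0}\|\mu\|_1)^{1/v}$ for each $k_0$. The functions $N_k$ with $k>k_0$ vanish outside one set of measure $O(2^{-k_0}\|\mu\|_1)$. By Chebyshev's inequality, $\sum_k2^{2k/\rho}N_k$ exceeds $2^{2k_0/\rho}$ only on a set of measure $O(2^{-k_0}\|\mu\|_1)$, which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{mainlorentz}}\label{prooflorentz}

By \eqref{sandwich}, the space $L_s^{\tau^{(s,p)},\min(1,p)}$ grows as $s$ decreases, so we may assume $s=n/\rho$. It suffices to prove \eqref{lorentzest} with $[\sigma]_X$ on the right, where
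\[
X:=L^{\rho,1}_s\quad\text{if }1\le p<2,\qquad X:=L^2_s\quad\text{if }0<p<1 .
\]
Following Seeger \cite{Se1}, we derive the Lorentz estimate from a weighted $L^2$ inequality.

\begin{proposition}\label{weighted}
Let $\mu$ be positive and integrable, let $\sigma\in X$ be bounded, and let $f\in\mathscr S(\rn)$. Then
\[
\int_{\rn}|T_\sigma f|^2U_\mu^{-2}\,dx\lesssim\|\sigma\|_X^2\int_{\rn}(\mm_0f)^2\mu^{-2/\rho}\,dx ,
\]
with a constant that depends only on $n$ and $p$.
\end{proposition}

To deduce the theorem, let $0\ne f\in\mathscr S_0(\rn)$ and $\mu:=(\GG f)^p$. Apply the proposition to $\sigma_j$, $f_j(2^{-j}\cdot)$, and $2^{-jn}\mu(2^{-j}\cdot)$. This dilation preserves masses, and hence chains, so the associated weight is $2^{-jn/\rho}U_\mu(2^{-j}\cdot)$. Scaling back and summing over $j$, we obtain
\[
\int\sum_j|\LL_jT_\sigma f|^2U_\mu^{-2}\lesssim[\sigma]_X^2\int(\GG f)^{2-2p/\rho}=[\sigma]_X^2\|\GG f\|_p^p .
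\]
Since $1/p=1/2+1/\rho$, H\"older's inequality in Lorentz spaces and Lemma \ref{weight} give
\[
\Big\|\Big(\sum_j|\LL_jT_\sigma f|^2\Big)^{1/2}\Big\|_{p,2}\lesssim[\sigma]_X\|\GG f\|_p^{p/2}\|U_\mu\|_{\rho,\infty}\lesssim[\sigma]_X\|\GG f\|_p .
\]
Now \eqref{lorentzest} follows from Lemma \ref{LP}.

\begin{proof}[Proof of Proposition \ref{weighted}]
Put $h:=(\mm_0f)\mu^{-1/\rho}$, so that $|f|\le\mu^{1/\rho}h$, and normalize $\|h\|_2=\|\sigma\|_X=1$. By duality it suffices to show $|\int T_\sigma f\,\overline g|\lesssim1$ for bounded, compactly supported $g$ with $\|gU_\mu\|_2\le1$. Let
\[
m_l:=2^{ls}\Delta_l\sigma,\qquad S:=\Big(\sum_{l\ge0}(\mm_lm_l)^2\Big)^{1/2}.
\]
By Lemma \ref{LP}(3), $\|S\|_{\rho,1}\lesssim1$ if $p\ge1$, and $\|S\|_2\lesssim1$ if $p<1$.

Choose smooth functions $\phi_Q$, obtained from a single function by translation and dilation, with $\chi_{3Q}\le\phi_Q\le\chi_{5Q}$. For $Q\in\DD_l$ with $l\ge0$, set
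\[
\alpha_Q:=\mu(Q)^{-1/\rho}\big|\wh{f\chi_Q}\big|,\qquad\beta_Q:=\av\mu_Q^{1/\rho}\big|\wh{g\phi_Q}\big| .
\]
The function $T_{m_l}(f\chi_Q)$ is supported in $3Q$, and $2^{-ls}=\mu(Q)^{-1/\rho}\av\mu_Q^{1/\rho}$. By Plancherel's theorem,
\[
\Big|\int T_\sigma f\,\overline g\,dx\Big|\le\int\sum_{l\ge0}|m_l|\sum_{Q\in\DD_l}\alpha_Q\beta_Q\,d\xi=:\mathcal I+\mathcal J,
\]
where $\mathcal I$ collects the heavy cubes and $\mathcal J$ the heads. Define
\[
A^2:=\sup_{l\ge0}\sum_{Q\in\DD_l}\alpha_Q^2,\qquad A_l^2:=\sum_{Q\in\DD_l,\ Q\text{ head}}\alpha_Q^2,\qquad H^2:=\sum_\CC\ \sup_{Q\in\CC,\ L(Q)\ge0}\alpha_Q^2 .
\]
A chain has at most one head, and at most one cube in each generation. Hence $A\le H$ and $\sum_lA_l^2\le H^2$.

By \eqref{defU} we have $\sum_{Q\text{ heavy}}\|\beta_Q\|_2^2\le\|gU_\mu\|_2^2\le1$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{estI}
\mathcal I\le\|SA\|_2 .
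\end{equation}

For the heads we use the inequality
\begin{equation}\label{bessel}
\sum_{Q\in\DD_l}\big|\wh{G\phi_Q}\big|^2\lesssim\Lambda_l*|\wh G|^2,\qquad\Lambda_l(\xi):=2^{ln}(1+2^l|\xi|)^{-n-1},
\end{equation}
valid for $G\in L^2$. To prove it, scale to $l=0$, so that $\phi_Q=\phi(\cdot-\nu)$ with $\nu\in\zz^n$. By Parseval's identity for Fourier series, the left side at $\xi$ equals
\[
\int_{[0,1]^n}\Big|\sum_{\kappa\in\zz^n}\wh G(\xi-\eta-\kappa)\wh\phi(\eta+\kappa)\Big|^2d\eta\lesssim\int_{\rn}|\wh G(\xi-\eta)|^2|\wh\phi(\eta)|\,d\eta .
\]
Now let $g_k:=2^{k/\rho}g\chi_{\{M\mu>5^{-n}2^k\}}$ and $\Gamma:=\sum_{k\in\zz}|\wh{g_k}|^2$. Then $\|\Gamma\|_1\lesssim\|g(M\mu)^{1/\rho}\|_2^2\le1$. If $2^k<\av\mu_Q\le2^{k+1}$, then $M\mu>5^{-n}2^k$ on $5Q$, and so $\beta_Q\lesssim|\wh{g_k\phi_Q}|$. By \eqref{bessel}, $\sum_{Q\in\DD_l}\beta_Q^2\lesssim\Lambda_l*\Gamma$, whence
\begin{equation}\label{estJ}
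\mathcal J\lesssim\int\sum_{l\ge0}|m_l|\,A_l\,(\Lambda_l*\Gamma)^{1/2}\,d\xi .
\end{equation}
Note that $\Lambda_l*\Gamma\lesssim M\Gamma$ and $\|(M\Gamma)^{1/2}\|_{2,\infty}\lesssim1$. We distinguish three cases.

\medskip
\noindent\emph{The case $1<p<2$.} We claim that every set $E$ with $0<|E|<\infty$ satisfies
\begin{equation}\label{Hweak}
\int_EH^2\,d\xi\lesssim|E|^{2/\rho}.
\end{equation}
As $1-2/\rho=2/p'$, this implies $\|H\|_{p',\infty}\lesssim1$. Then \eqref{estI}, \eqref{estJ}, and $1/\rho+1/p'=1/2$ give
\[
\mathcal I\lesssim\|S\|_{\rho,2}\|H\|_{p',\infty}\lesssim1,\qquad\mathcal J\lesssim\|S\|_{\rho,1}\|H\|_{p',\infty}\|(M\Gamma)^{1/2}\|_{2,\infty}\lesssim1 .
\]

To prove \eqref{Hweak}, fix $p<u<2$ and let $1/r:=1/u-1/2<1/\rho$. The theorem of Christ and Kiselev \cite{Ch_Ki} states that if a linear operator $T$ is bounded from $L^u$ to $L^v$, $1\le u<v$, then so is $F\mapsto\sup_k|T(F\chi_{Y_k})|$, uniformly over nested sequences of measurable sets $Y_k$. We apply it to the Fourier transform, with $v=u'$, and to the cubes of a chain $\CC$. Put $a:=|E|\mu_\CC$ and split $f\chi_{R_\CC}=f'+f''$, where $f'$ lives on $\{\mu\le a\}$ and $f''$ on $\{\mu>a\}$. Then
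\[
\int_E\sup_{Q\in\CC}\big|\wh{f\chi_Q}\big|^2\lesssim|E|^{2/r}\|f'\|_u^2+|E|\,\|f''\|_1^2 .
\]
By H\"older's inequality,
\[
\|f'\|_u^2\le\mu_\CC^{2/r}\int_{R_\CC\cap\{\mu\le a\}}h^2\mu^{2/\rho-2/r},\qquad\|f''\|_1^2\le\mu_\CC\int_{R_\CC\cap\{\mu>a\}}h^2\mu^{2/\rho-1}.
\]
With $\epsilon:=\min(2/\rho-2/r,\,1-2/\rho)>0$, we arrive at
\[
\int_E\sup_{Q\in\CC,\ L(Q)\ge0}\alpha_Q^2\lesssim|E|^{2/\rho}\int_{R_\CC}h(y)^2\min\Big(\frac{\mu(y)}{|E|\mu_\CC},\frac{|E|\mu_\CC}{\mu(y)}\Big)^\epsilon dy .
\]
Summing over $\CC$ by means of \eqref{geom} proves \eqref{Hweak}.

\medskip
\noindent\emph{The case $p=1$.} Here $\rho=2$ and $\|f\|_{L^1(I)}^2\le\mu(I)\|h\|_{L^2(I)}^2$ for every cube $I$. Thus $A\le1$ and $\mathcal I\le\|S\|_2\lesssim1$. For $\mathcal J$ we first show that
\begin{equation}\label{carleson}
\sum_{l\ge\max(k,0)}\int_PA_l^2\,d\xi\lesssim|P|,\qquad P\in\DD_{-k},\ k\in\zz .
\end{equation}
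Choose $\psi$ supported in $|x|\le2^k$ with $|\wh\psi|\ge1$ on $P$ and $\|\psi\|_2^2\lesssim|P|$. The functions $\psi*(f\chi_I)$, $I\in\DD_k$, have boundedly overlapping supports. Hence, if $L(Q)\ge k$,
\[
\int_P\big|\wh{f\chi_Q}\big|^2\le\|\psi*(f\chi_Q)\|_2^2\lesssim|P|\sum_{I\in\DD_k,\ I\subset Q}\mu(I)\|h\|_{L^2(I)}^2 .
\]
Divide by $\mu(Q)$ and sum over the heads $Q$. By \eqref{geom}, the sum of $\mu(I)/\mu(Q)$ over the heads containing $I$ is bounded, and \eqref{carleson} follows.

We now use dyadic $H^1$-$BMO$ duality in the form \cite[Section 5]{Fr_Ja}
\[
\sum_J|x_Jy_J|\lesssim\Big\|\Big(\sum_J|x_J|^2\frac{\chi_J}{|J|}\Big)^{1/2}\Big\|_1\ \sup_P\Big(\frac1{|P|}\sum_{J\subset P}|y_J|^2\Big)^{1/2},
\]
where $J$ and $P$ range over dyadic cubes. For $J\in\DD_{-l}$, $l\ge0$, take
\[
x_J:=\|m_l(\Lambda_l*\Gamma)^{1/2}\|_{L^2(J)},\qquad y_J:=\|A_l\|_{L^2(J)} .
\]
The values of $\Lambda_l*\Gamma$ on $J$ are comparable to each other, so the square function of $\{x_J\}$ is at most a multiple of $S(M\Gamma)^{1/2}$. By \eqref{estJ} and \eqref{carleson},
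\[
\mathcal J\lesssim\|S(M\Gamma)^{1/2}\|_1\lesssim\|S\|_{2,1}\|(M\Gamma)^{1/2}\|_{2,\infty}\lesssim1 .
\]

\medskip
\noindent\emph{The case $0<p<1$.} Now $\rho<2$. For $I\in\DD_0$ we have
\[
\|f\|_{L^1(I)}\le\|\mm_0f\|_{L^p(I)}\le\mu(I)^{1/\rho}\|h\|_{L^2(I)} .
\]
If $Q\in\CC$ and $L(Q)\ge0$, the Cauchy-Schwarz inequality gives
\[
\|\alpha_Q\|_\infty^2\lesssim\sum_{I\in\DD_0,\ I\subset R_\CC}\Big(\frac{\mu(I)}{\mu_\CC}\Big)^{2/\rho-1}\|h\|_{L^2(I)}^2 .
\]
By \eqref{geom}, the right side has a bounded sum over $\CC$. Therefore $\|A\|_\infty^2+\sum_l\|A_l\|_\infty^2\lesssim1$. We conclude that $\mathcal I\lesssim\|S\|_2\lesssim1$ and
\[
\mathcal J\lesssim\sum_{l\ge0}\|m_l\|_2\|A_l\|_\infty\|\Gamma\|_1^{1/2}\lesssim\|S\|_2\lesssim1 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{mainbesov}}\label{proofbesov}

By \eqref{BtoM} it is enough to treat $X=B^{\gamma,p}(\MM_u)$, where $\gamma:=n/p-n/u>0$.

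\subsection{A single frequency scale}
The following lemma is the source of the gain from $\ell^1$ to $\ell^p$.

\begin{lemma}\label{single}
For $l\ge0$ let $T_l$ be a convolution operator with kernel supported in $|x|\le2^l$ and $\|T_l\|_{L^u\to L^u}\le2^{-l\gamma}a_l$. Then, uniformly in $d\ge0$,
\[
\Big\|\sum_{l\ge d}T_lF\Big\|_p\lesssim\|a\|_{\ell^p}\Big(\sum_{W\in\DD_d}\|F\|_{L^u(W)}^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
If $p\le1$, use the $p$-triangle inequality and the bound $\|T_l(F\chi_Q)\|_p\lesssim a_l\|F\|_{L^u(Q)}$ for $Q\in\DD_l$. So let $p>1$. We may assume that the right side is finite and restrict the sum to $d\le l\le N$.

Let $\|g\|_{p'}=1$ and $G:=(M|g|^{u'})^{1/u'}$. Since $u'<p'$, we have $\|G\|_{p'}\lesssim1$. With $\mu:=|F|^u$ and $Q\in\DD_l$,
\[
\Big|\int T_l(F\chi_Q)\,\overline g\Big|\le2^{-l\gamma}a_l\,\mu(Q)^{1/u}\|g\|_{L^{u'}(3Q)}\lesssim a_l\,\mu(Q)^{1/u}|Q|^{1/p'}\av G_Q .
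\]
Form the chains of $\mu$ and keep only the cubes with $d\le L(Q)\le N$. In this proof $R_\CC$ denotes the largest remaining cube of $\CC$, and $c_\CC:=\mu(R_\CC)^{1/u}$. Since $p<u$, \eqref{geom} gives
\begin{equation}\label{packing}
\sum_\CC c_\CC^p=\sum_{W\in\DD_d}\mu(W)\sum_{\CC:\,W\subset R_\CC}\mu(R_\CC)^{p/u-1}\lesssim\sum_{W\in\DD_d}\mu(W)^{p/u}.
\end{equation}
It remains to prove
\[
\Sigma:=\sum_\CC c_\CC\sum_{Q\in\CC}a_{L(Q)}|Q|^{1/p'}\av G_Q\lesssim\|a\|_{\ell^p}\|c\|_{\ell^p}.
\]

Put $\delta_P:=|P|^{1/p'}|\av G_P-\av G_{P^+}|$, and let $\mathbb E_k$ be the conditional expectation with respect to $\DD_k$. As $p'\ge2$, interpolation between $L^2$ and $L^\infty$ shows that
\begin{equation}\label{cotype}
\sum_P\delta_P^{p'}=\sum_k\|\mathbb E_kG-\mathbb E_{k+1}G\|_{p'}^{p'}\lesssim\|G\|_{p'}^{p'}\lesssim1 .
\end{equation}
For $Q\in\CC$ and $R=R_\CC$, telescoping along the chain gives
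\[
|Q|^{1/p'}\av G_Q\le\Big(\frac{|Q|}{|R|}\Big)^{1/p'}|R|^{1/p'}\av G_R+\sum_{P\in\CC,\ Q\subset P}\Big(\frac{|Q|}{|P|}\Big)^{1/p'}\delta_P .
\]
Let $b_k:=\sum_{l\le k}2^{-(k-l)n/p'}a_l$, so that $\|b\|_{\ell^{p'}}\le\|b\|_{\ell^p}\lesssim\|a\|_{\ell^p}$. Then $\Sigma\le\Sigma_1+\Sigma_2$, where
\[
\Sigma_1:=\sum_\CC c_\CC\,b_{L(R_\CC)}|R_\CC|^{1/p'}\av G_{R_\CC},\qquad\Sigma_2:=\sum_\CC c_\CC\sum_{P\in\CC}b_{L(P)}\delta_P .
\]
Each cube belongs to at most one chain. In particular the cubes $R_\CC$ of a given generation are disjoint, and so
\[
\Sigma_1\le\sum_kb_k\Big(\sum_{L(R_\CC)=k}c_\CC^p\Big)^{1/p}\|G\|_{p'}\lesssim\|b\|_{\ell^{p'}}\|c\|_{\ell^p}.
\]
Each chain has at most one cube in each generation, so by \eqref{cotype}
\[
\Sigma_2\le\|b\|_{\ell^p}\sum_\CC c_\CC\Big(\sum_{P\in\CC}\delta_P^{p'}\Big)^{1/p'}\lesssim\|b\|_{\ell^p}\|c\|_{\ell^p}.\qedhere
\]
\end{proof}

\subsection{Atomic decomposition}\label{atoms}
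To combine the frequency scales we use the atomic decomposition associated with $\GG f$. It goes back to Chang and Fefferman \cite{Ch_Fe} and was used for this purpose in \cite{Se3,HNS,LRS}. This subsection applies to every $0<p<2$.

Let $0\ne f\in\mathscr S_0(\rn)$ and $\Omega_k:=\{\GG f>2^k\}$. Let $\mathcal W_k$ be the family of maximal dyadic cubes $W$ with $|W\cap\Omega_k|>|W|/2$; their total measure is at most $2|\Omega_k|$. For a dyadic cube $I$, let $k(I)$ be the largest $k$ with $|I\cap\Omega_k|>|I|/2$. For each pair $w=(k,W)$ with $W\in\mathcal W_k$, define
\[
f_{j,w}:=\sum_{I\in\DD_{-j},\ I\subset W,\ k(I)=k}f_j\chi_I,\qquad\nu_w^2:=\sum_j\|f_{j,w}\|_2^2,\qquad\lambda_w:=|W|^{1/\rho}\nu_w .
\]
For fixed $j$ the functions $f_{j,w}$ live on disjoint sets and add up to $f_j$, and $f_{j,w}=0$ unless $j+L(W)\ge0$. If $k(I)=k$, at least half of $I$ lies outside $\Omega_{k+1}$. Hence
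\begin{equation}\label{atomL2}
\sum_{W\in\mathcal W_k}\nu_{(k,W)}^2\le2\sum_{W\in\mathcal W_k}\int_{W\setminus\Omega_{k+1}}(\GG f)^2\lesssim2^{2k}|\Omega_k| .
\end{equation}
By H\"older's inequality in $W$ and Lemma \ref{LP}(2),
\begin{equation}\label{atomsum}
\sum_w\lambda_w^p\lesssim\sum_k2^{kp}|\Omega_k|\lesssim\|f\|_{H^p}^p .
\end{equation}
Using \eqref{decomp}, we write $\LL_jT_\sigma f=\mathcal N_j+\mathcal F_j$ with
\[
\mathcal N_j:=\sum_w\sum_{0\le l<j+L(W)}T_{j,l}f_{j,w},\qquad\mathcal F_j:=\sum_w\sum_{l\ge\max(0,\,j+L(W))}T_{j,l}f_{j,w}.
\]

\begin{lemma}\label{near}
If $\sup_j\sum_l\|\Delta_l\sigma_j\|_\infty\lesssim1$, then $\|(\sum_j|\mathcal N_j|^2)^{1/2}\|_p\lesssim\|f\|_{H^p}$.
\end{lemma}

\begin{proof}
Let $\mathcal N_{j,k}$ be the part of $\mathcal N_j$ that comes from the pairs $w=(k,W)$ with a given $k$. It is supported in $E_k:=\bigcup_{W\in\mathcal W_k}3W$, and $|E_k|\lesssim|\Omega_k|$. By Plancherel's theorem and \eqref{atomL2}, $\sum_j\|\mathcal N_{j,k}\|_2^2\lesssim2^{2k}|\Omega_k|$. Put $V:=\sum_k2^{k(2-p)}\chi_{E_k}$. This sum is comparable to its largest term, so $\int V^{\rho/2}\lesssim\sum_k2^{kp}|\Omega_k|$. Since
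\[
\sum_j|\mathcal N_j|^2\le V\sum_k2^{-k(2-p)}\sum_j|\mathcal N_{j,k}|^2,
\]
H\"older's inequality bounds the norm in question by a multiple of $(\sum_k2^{kp}|\Omega_k|)^{1/\rho+1/2}\lesssim\|f\|_{H^p}$.
\end{proof}

\subsection{Completion of the proof}
Assume $[\sigma]_X=1$. Then $\|\Delta_l\sigma_j\|_\infty\le\|\Delta_l\sigma_j\|_{\MM_u}\le2^{-l\gamma}$, so Lemma \ref{near} applies. For the remaining part write
\[
\mathcal F_j=\sum_{d\ge0}\mathcal F_{j,d},\qquad\mathcal F_{j,d}:=\sum_{l\ge d}T_{j,l}\Big(\sum_{w:\,L(W)=d-j}f_{j,w}\Big).
\]
We rescale by $2^j$ and apply Lemma \ref{single} with $a_l=2^{l\gamma}\|\Delta_l\sigma_j\|_{\MM_u}$. Since the $f_{j,w}$ live on disjoint sets and $p<u$, this gives
\[
\|\mathcal F_{j,d}\|_p^p\lesssim\sum_{w:\,L(W)=d-j}\big(2^{-j\gamma}\|f_{j,w}\|_u\big)^p\le2^{-d\gamma p}\sum_{w:\,L(W)=d-j}\lambda_w^p .
\]
In the last step we used $2^{-j\gamma}=2^{-d\gamma}|W|^{1/p-1/u}$ and $\|f_{j,w}\|_u\le|W|^{1/u-1/2}\nu_w$. For fixed $d$, each $w$ occurs for only one $j$. Hence $\ell^p\hookrightarrow\ell^2$ and \eqref{atomsum} yield
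\[
\Big\|\Big(\sum_j|\mathcal F_{j,d}|^2\Big)^{1/2}\Big\|_p\lesssim2^{-d\gamma}\|f\|_{H^p}.
\]
Summing over $d$ and using Lemma \ref{LP}(1), we obtain \eqref{strong}.

\section{Counterexamples}\label{examples}

In this section we find necessary conditions for the estimate
\begin{equation}\label{general}
\|T_\sigma f\|_{H^{p,t}}\le C\,[\sigma]_X\|f\|_{H^p},\qquad\sigma\in L^\infty(\rn),\ f\in\mathscr S_0(\rn).
\end{equation}
Chirps and concentrated bumps are the usual test multipliers for such questions; related constructions appear in \cite{GHHN,Gr_Pa,Park,Sl}.

\begin{proposition}\label{necessary}
Let $0<p\le2$, $1\le r\le\infty$, $0<q,t\le\infty$, and let $\omega$ be admissible. Assume \eqref{general}.
\begin{enumerate}
\item Let $p<2$. If $X=B_r^{n/\rho,q}$, then $q\le t$. If $X=L^{r,q}_{n/\rho}$ with $1<r<\infty$, then $t\ge2$.
\item If $p<1$ and $X=B_r^{n/p-n+n/r,\,q}$, then $q\le t$.
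\item If $r<\infty$ and $X=B_r^{n/r,q}(\omega)$, then $1/\omega\in\ell^{q'}$.
\item Let $X=B_r^{n/r,q}(\omega)$, where either $p=1$ and $r<\infty$, or $1<p<2$ and $r=\rho$. If $t=p$, then $1/\omega\in\ell^\rho$. If $\omega\equiv1$, then $t\ge2$.
\end{enumerate}
\end{proposition}

Fix $\theta\in\mathscr S(\rn)$ with $\theta\ge0$, $\theta>0$ on the unit ball, $\wh\theta(0)=1$, and $\wh\theta$ supported in $|\xi|\le1/10$. Fix a nonzero smooth function $\zeta$ supported in $1/20<|\xi|<1/10$, and a closed ball $E$ on which $\zeta$ does not vanish. Let $\eta\in\mathscr S(\rn)$ be such that $\wh\eta=1$ for $|\xi|\le1/10$ and $\wh\eta=0$ for $|\xi|\ge1/5$. Our building blocks are
\[
\kappa_k^{\rm I}(\xi):=2^{-kn/\rho}\zeta(\xi)e^{-\pi i2^k|\xi|^2},\qquad\kappa_k^{\rm II}(\xi):=2^{kn(1-1/p)}\wh\theta(2^k\xi).
\]

\subsection{Upper bound of $[\sigma]_X$}
Suppose that $\|\partial^\alpha g_l\|_r\le C_\alpha D_l2^{l|\alpha|}$ for all $\alpha$ and all $l\ge0$. Then $\|\Delta_kg_l\|_r\lesssim_ND_l\min(1,2^{-(k-l)N})$ for every $N$. For $s>0$, admissibility gives
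\[
\omega(k)2^{ks}\|\Delta_kg_l\|_r\lesssim2^{-s|k-l|}\omega(l)2^{ls}D_l ,
\]
and therefore
\begin{equation}\label{upper}
\Big\|\sum_lg_l\Big\|_{B^{s,q}_r(\omega)}\lesssim\big\|\{\omega(l)2^{ls}D_l\}\big\|_{\ell^q}.
\end{equation}
The hypothesis on $g_l$ is stable under translations, dilations by a factor in $[1/2,2]$, and multiplication by $\wh\Psi$. It holds for $\kappa_l^{\rm I}$ with $D_l=2^{-ln/\rho}$, and for $\kappa_l^{\rm II}$ with $D_l=2^{ln(1-1/p-1/r)}$.

\subsection{Lower bound of $\|T_\sigma f\|_{H^{p,t}}$}
Let $p<2$. By stationary phase,
\[
|(\kappa_k^{\rm I})^\vee(x)|=2^{-kn/p}\big(|\zeta(2^{-k}x)|+O(2^{-k})\big).
\]
Outside the annulus $2^k/40\le|x|\le2^k/5$, integration by parts gives $(\kappa_k^{\rm I})^\vee(x)=O((2^k+|x|)^{-N})$ for every $N$. These annuli are disjoint for $k\in\mathcal K:=\{k\in4\mathbb N:k\ge k_0\}$. Also $(\kappa_k^{\rm II})^\vee=2^{-kn/p}\theta(2^{-k}\cdot)\ge0$. So if $k_0$ is large, both types of blocks satisfy
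\begin{equation}\label{kernel}
\Big|\sum_{i\in\mathcal K'}\kappa_i^\vee\Big|\gtrsim2^{-kn/p}\quad\text{on }2^kE,\qquad k\in\mathcal K',
\end{equation}
for every finite $\mathcal K'\subset\mathcal K$. Moreover, the definition of the Lorentz quasi-norm shows that
\begin{equation}\label{lower}
|F|\ge c_k2^{-kn/p}\ \text{ on }2^kE\ \text{ for all }k\in\mathcal K\quad\Longrightarrow\quad\|F\|_{p,t}\gtrsim\|c\|_{\ell^t}.
\end{equation}

\subsection{Proof of Proposition \ref{necessary}}
(1), (2). Let $\mathcal K'\subset\mathcal K$ have $N$ elements, and put
\[
\sigma:=\sum_{k\in\mathcal K'}\kappa_k(\cdot-e_1),\qquad f(x):=e^{2\pi ix_1}\eta(x),
\]
with blocks of type I for (1) and of type II for (2). By \eqref{kernel} and \eqref{lower},
\[
\|T_\sigma f\|_{H^{p,t}}\gtrsim\|T_\sigma f\|_{p,t}\gtrsim N^{1/t}.
\]
Only $\sigma_{-1},\sigma_0,\sigma_1$ can be nonzero, so \eqref{upper} gives $[\sigma]_X\lesssim N^{1/q}$ for the two Besov spaces. Thus $q\le t$. For the Lorentz-Sobolev space, take $\max(r,2)<r_1<\infty$ and use \eqref{local} together with $B^{s,2}_{r_1}\hookrightarrow L^{r_1}_s$. This gives $[\sigma]_X\lesssim N^{1/2}$, and so $t\ge2$.

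(3). Let $\sigma:=\sum_la_l\wh\theta(2^l(\cdot-e_1))$, a finite sum with $a_l\ge0$. By \eqref{upper}, $[\sigma]_X\lesssim\|a\omega\|_{\ell^q}$. Test \eqref{general} on $f_R(x):=e^{2\pi ix_1}\theta(x/R)$. We have $\|f_R\|_{H^p}\lesssim R^{n/p}$, and $|T_\sigma f_R(Rx)|\to|\sigma(e_1)|\theta(x)$ uniformly as $R\to\infty$. Hence $\sum_la_l=\sigma(e_1)\lesssim\|a\omega\|_{\ell^q}$, which means that $1/\omega\in\ell^{q'}$.

(4). Use blocks of type II if $p=1$ and of type I if $p>1$. For a finitely supported sequence $c_k\ge0$, let
\[
\sigma:=\sum_{k\in\mathcal K}\omega(2k)^{-1}\kappa_k(\cdot-2^ke_1),\qquad f(x):=\sum_{k\in\mathcal K}c_ke^{2\pi i2^kx_1}\eta(x).
\]
At most one block contributes to $\sigma_j$, and it has $|k-j|\le1$. For both types, the function $\kappa_k(2^j\cdot-2^ke_1)$ satisfies the hypothesis of \eqref{upper} with $l=2k$ and $D_l=2^{-ln/r}$. Hence $[\sigma]_X\lesssim1$. Next, $|\LL_jf(x)|\lesssim(1+|x|)^{-2n}\sum_{|k-j|\le1}c_k$, so that $\|f\|_{H^p}\lesssim\|c\|_{\ell^2}$. On the other hand, for each $k\in\mathcal K$,
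\[
\Big(\sum_j|\LL_jT_\sigma f|^2\Big)^{1/2}\gtrsim\Big|\sum_{|j-k|\le1}\LL_jT_\sigma f\Big|=\frac{c_k}{\omega(2k)}|\kappa_k^\vee| .
\]
By \eqref{kernel}, \eqref{lower}, and \eqref{general},
\[
\big\|\{c_k/\omega(2k)\}_{k\in\mathcal K}\big\|_{\ell^t}\lesssim\|c\|_{\ell^2}.
\]
If $\omega\equiv1$, this forces $t\ge2$. If $t=p$, it forces $\{1/\omega(2k)\}_{k\in\mathcal K}\in\ell^\rho$, and then $1/\omega\in\ell^\rho$ by monotonicity. \qed

\subsection{Sharpness of Theorems \ref{mainlorentz} and \ref{mainbesov}}
In Theorem \ref{mainlorentz}, the index $2$ is optimal for $s=n/\rho$ by part (1). It is optimal for $p=1$ by part (4) with $r=q=1$, since $B^{n,1}_1\hookrightarrow L^{n/s,1}_s$ for $0<s<n$. The multiplier used there is the one in Remark \ref{remone}, up to finitely many terms. In Theorem \ref{mainbesov}, the summation index is optimal by part (1) and \eqref{BtoM}.

Finally, let $p>2$, $s=n/\rho$, and $1<r<\infty$. An estimate $\|T_\sigma f\|_{p,\infty}\lesssim[\sigma]_{L^r_s}\|f\|_p$ would imply $\|T_\sigma f\|_{p'}\lesssim[\sigma]_{L^r_s}\|f\|_{p',1}$ by duality. The example in part (1), with $p'$ in place of $p$, would then give $N^{1/p'}\lesssim N^{1/2}$. So the weak type estimate fails for $p>2$.

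\section{Proof of Theorem \ref{classification}}

Since $\MM_p=\MM_{p'}$, we may assume $0<p\le2$.

\subsection{Sufficiency for Besov spaces}
For $p=2$, the stated conditions imply $B^{s,q}_r\hookrightarrow L^\infty$. Let $p<2$. Case (b), and case (a) with $r\ge2$, are contained in Theorem \ref{mainbesov}. In case (a) with $r<2$, Bernstein's inequality gives $B^{s,q}_r\hookrightarrow B_2^{n/\rho,p}$. In case (c), choose $r<r_1<\rho$. Then $B_r^{n/r,q}\hookrightarrow L^{r_1,1}_{n/r_1}$ by \eqref{sandwich}, and Theorem \ref{thmA} applies.

If $s>s^{(r,p)}$, there is $r_1\ge\max(r,2)$ with $r_1>\rho$ and $s-n/r+n/r_1>n/\rho$. Indeed, take $r_1=\max(r,2)$ if this exceeds $\rho$, and take $r_1$ slightly larger than $\rho$ otherwise. Then $B^{s,q}_r\hookrightarrow B^{n/\rho,p}_{r_1}$, and we use Theorem \ref{mainbesov} again.

\subsection{Necessity for Besov spaces}
Let $s=s^{(r,p)}$, and apply Proposition \ref{necessary} with $t=p$ and $\omega\equiv1$. If $p<1$, then $q\le p$, by part (1) when $r\ge2$ and by part (2) when $r<2$. If $p\ge1$ and $r>\rho$, then $q\le p$ by part (1). If $p>1$ and $r<\rho$, then $q\le1$ by part (3). The remaining cases are $p=1$, $r\le2$ and $1<p<2$, $r=\rho$, and part (4) excludes them.

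In particular \eqref{strong} fails for $X=B_r^{s^{(r,p)},\infty}$ whenever $s^{(r,p)}>0$. This space embeds into $B^{s,q}_r$ for $s<s^{(r,p)}$, so \eqref{strong} fails for those $s$ as well.

\subsection{Lorentz-Sobolev spaces}
If $s=s^{(r,p)}=n/\rho$, then \eqref{strong} fails by Proposition \ref{necessary}(1). In all other cases use \eqref{sandwich} with $r_0$ and $r_1$ close to $r$. If $s\ne s^{(r,p)}$, then $s_i-s^{(r_i,p)}$ has the sign of $s-s^{(r,p)}$ for $i=0,1$. If $s=s^{(r,p)}>n/\rho$, then $s_i=s^{(r_i,p)}>n/\rho$, and by the Besov case \eqref{strong} holds for $B^{s_i,q}_{r_i}$ exactly when $p\ne1$ and $q\le\min(1,p)$. So the answer is always the same for the two Besov spaces in \eqref{sandwich}, and it is then also the answer for $L^{r,q}_s$. \qed

\section{Proof of Theorem \ref{mainweight}}

By duality we may assume $1\le p<2$, so that $\rho\ge2$. Necessity follows from parts (3) and (4) of Proposition \ref{necessary}.

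For sufficiency, Bernstein's inequality reduces matters to $r=\rho$. We may also take $q=\rho'$. This is clear when $q<\rho'$. When $q>\rho'$, H\"older's inequality gives $B_\rho^{n/\rho,q}(\omega)\hookrightarrow B_\rho^{n/\rho,\rho'}(\omega^{q'/\rho})$, and $\omega^{-q'/\rho}\in\ell^\rho$. Thus we assume
\[
1/\omega\in\ell^\rho,\qquad b_{j,l}:=\omega(l)2^{ln/\rho}\|\Delta_l\sigma_j\|_\rho,\qquad\sup_j\|\{b_{j,l}\}_l\|_{\ell^{\rho'}}\le1 .
\]

We use the decomposition of Section \ref{atoms}. Since $\sum_l\|\Delta_l\sigma_j\|_\infty\lesssim\sum_lb_{j,l}/\omega(l)\lesssim1$, Lemma \ref{near} takes care of $\mathcal N_j$. The other part is
\[
\mathcal F_j=\sum_{l\ge0}\sum_{Q\in\DD_{l-j}}T_{j,l}F_{j,Q},\qquad F_{j,Q}:=\sum_{w:\,W\subset Q}f_{j,w}.
\]
Discarding the pairs with $\nu_w=0$, put $\varepsilon_{j,w}:=\lambda_w^{p/2}\|f_{j,w}\|_2/\nu_w$. Then $\sum_j\varepsilon_{j,w}^2=\lambda_w^p$, and H\"older's inequality on $W$ gives $\|f_{j,w}\|_p\le\lambda_w^{p/\rho}\varepsilon_{j,w}$. Define
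\[
v_Q:=\frac1{|Q|}\sum_{w:\,W\subset Q}\frac{\lambda_w^p}{\omega(L(Q)-L(W))^{\rho}},\qquad V:=\sum_Qv_Q\chi_{3Q},
\]
the last sum being over all dyadic cubes. By \eqref{atomsum},
\[
\|V\|_1\lesssim\|1/\omega\|_{\ell^\rho}^\rho\sum_w\lambda_w^p\lesssim\|f\|_{H^p}^p .
\]

Let $Q\in\DD_{l-j}$. If $W\subset Q$ and $f_{j,w}\ne0$, then $l\ge L(Q)-L(W)$, and so $\omega(l)\ge\omega(L(Q)-L(W))$. By \eqref{HY} and H\"older's inequality with $1/p=1/\rho+1/2$,
\[
\|T_{j,l}F_{j,Q}\|_2\le\frac{b_{j,l}}{\omega(l)|Q|^{1/\rho}}\Big(\sum_{w:\,W\subset Q}\|f_{j,w}\|_p^p\Big)^{1/p}\le b_{j,l}\,v_Q^{1/\rho}\Big(\sum_{w:\,W\subset Q}\varepsilon_{j,w}^2\Big)^{1/2}.
\]
Consequently the function
\[
Y_{j,l}:=\Big(\sum_{Q\in\DD_{l-j},\ v_Q>0}v_Q^{-2/\rho}|T_{j,l}F_{j,Q}|^2\Big)^{1/2}
\]
satisfies $\|Y_{j,l}\|_2\le b_{j,l}(\sum_w\varepsilon_{j,w}^2)^{1/2}$. The function $T_{j,l}F_{j,Q}$ is supported in $3Q$, and these cubes have bounded overlap in each generation. H\"older's inequality therefore gives
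\[
|\mathcal F_j|\lesssim V^{1/\rho}Y_j,\qquad Y_j:=\Big(\sum_{l\ge0}Y_{j,l}^{\rho'}\Big)^{1/\rho'}.
\]
As $\rho'\le2$, Minkowski's inequality shows that $\|Y_j\|_2^2\le\sum_w\varepsilon_{j,w}^2$. Finally,
\[
\Big\|\Big(\sum_j|\mathcal F_j|^2\Big)^{1/2}\Big\|_p\lesssim\|V\|_1^{1/\rho}\Big(\sum_j\|Y_j\|_2^2\Big)^{1/2}\lesssim\|f\|_{H^p}^{p/\rho+p/2}=\|f\|_{H^p},
\]
and Lemma \ref{LP}(1) completes the proof. \qed

\end{document}
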